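\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}

\title[Lattice simplices with long edges]{A short proof that lattice simplices
with long edges are integrally closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song, Wen and Zhu showed that a lattice $n$-simplex is integrally closed if all
its edges have lattice length at least $n-1$. We give a short, self-contained
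proof, which treats all dilations at once and uses no Hilbert bases. We also
extend the range of their refinement involving the invariant $\Gamma_P$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $M\cong\ZZ^n$ with $n\ge1$, and put $M_\RR=M\otimes_\ZZ\RR$. By a
lattice polytope we mean an $n$-dimensional polytope $P\subseteq M_\RR$ with
vertices in $M$. Sums of sets are Minkowski sums, and $rP=\{ru\mid u\in P\}$.
Convexity gives $P+rP=(r+1)P$, but the analogous statement for lattice points
can fail.

\begin{problem}
Find conditions on a lattice polytope $P$ which guarantee that
\begin{equation}\label{eq:closed}
(r+1)P\cap M=(P\cap M)+(rP\cap M)
\end{equation}
for every integer $r\ge1$.
\end{problem}

Such a polytope is said to be \emph{integrally closed}. If $(X,L)$ is the
polarized toric variety of $P$, then $rP\cap M$ indexes a basis of characters of
$H^0(X,L^{\otimes r})$, so integral closedness says exactly that $L$ is
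projectively normal. The lattice lengths of the edges of $P$ are the degrees of
$L$ on the torus-invariant curves, and we write $L(P)$ for the smallest of them.
Song and Zhu made the following prediction, see \cite{SWZ24}.

\begin{conjecture}\label{conj}
Every $n$-dimensional lattice polytope $P$ with $L(P)\ge n-1$ is integrally
closed.
\end{conjecture}

The case of a dilation $sQ$ of a lattice polytope $Q$ by an integer $s\ge n-1$
is classical \cite{EW91,LTZ93,BGT97,ON02}. Gubeladze \cite{Gub12} showed that
$L(P)\ge4n(n+1)$ suffices in general and that $L(P)\ge n(n+1)$ suffices for
simplices. Haase and Hofmann \cite{HH17} halved the first bound. After treating
dimension $3$ and most of dimension $4$ in \cite{SWZ24}, Song, Wen and Zhu
settled the case of simplices. Our aim is to give a simpler proof of their
theorem.

\begin{theorem}[{\cite[Theorem 1.3]{SWZ26}}]\label{thm:main}
Every $n$-dimensional lattice simplex $P$ with $L(P)\ge n-1$ is integrally
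closed.
\end{theorem}

The fan of a $\mathbb{Q}$-factorial projective toric $n$-fold of Picard number
one has $n+1$ rays, so the polytope of any ample line bundle on it is a simplex.
This gives the geometric form of the theorem.

\begin{corollary}[{\cite[Corollary 1.4]{SWZ26}}]
On a $\mathbb{Q}$-factorial toric Fano $n$-fold of Picard number one, an ample
line bundle of degree at least $n-1$ on each invariant curve is projectively
normal. \qed
\end{corollary}

The proof in \cite{SWZ26} treats $2P$ separately from the higher dilations. For
$2P$, it expands a lattice point in the Hilbert basis of a vertex cone and
bounds the terms by the inequality $\Gamma_P\le n-2$ of Gonz\'alez and Zhu
\cite{GZ22}, where $\Gamma_P$ is an invariant of the vertex cones. It then sorts
the terms into two groups by a partition lemma and a case analysis.

Our observation is that the two groups can be obtained directly. At a vertex,
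the primitive edge vectors span a simplex $\Delta$ and a parallelepiped
contained in $n\Delta$. By the classical argument for dilations, a lattice point
of $n\Delta$ is a lattice point of $\Delta$ plus one of $(n-1)\Delta$, and both
of these simplices fit into the corner of $P$. It remains to reduce to points of
the parallelepipeds. Here we keep an idea of \cite{SWZ26}, which is to work at
the vertex with the largest barycentric coordinate, and turn it into a single
descent step valid for all $r$. The whole proof consists of
Lemmas~\ref{lem:dilation} and~\ref{lem:descent}, both proved below, and the
first proof in Section~\ref{sec:proofs}.

The same descent gives a criterion in terms of $\Gamma_P$.

\begin{theorem}\label{thm:gamma}
Every $n$-dimensional lattice simplex $P$ with
$L(P)\ge\max\{\Gamma_P,\frac n2\}+1$ is integrally closed.
\end{theorem}

Thus $L(P)\ge\Gamma_P+1$ suffices as soon as $\Gamma_P\ge\frac n2$, whereas
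\cite[Theorem 1.5]{SWZ26} requires $\Gamma_P\ge\frac23n-1$ when $n\ge3$. We
recover that theorem in every dimension in Remark~\ref{rem:recover}. A threshold
of about $\frac n2$ also occurs in the work of Ogata \cite{Oga05}, who proved
\eqref{eq:closed} for very ample simplices when $r>\frac{n-1}2$.

\section{Preliminaries}

From now on $P=\Conv(u_0,\dots,u_n)$ is a lattice simplex. For an integer
$k\ge1$, each point of $kP$ can be written in exactly one way as
$\sum_{j=0}^nx_ju_j$ with $x_j\ge0$ and $\sum_jx_j=k$. We call the $x_j$ its
\emph{coordinates} in $kP$. When a point of $kP$ is added to a point of $k'P$,
their coordinates add.

\begin{definition}
For $i\ne j$, write $u_j-u_i=l_{ij}\hat u_{ij}$, where $\hat u_{ij}\in M$ is
primitive and $l_{ij}$ is a positive integer. The \emph{lattice length} of $P$
is $L(P)=\min_{i\ne j}l_{ij}$.
\end{definition}

The primitive edge vectors at $u_i$ span a lattice simplex and a half-open
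parallelepiped,
\[
\Delta_i=\Conv\bigl(\{0\}\cup\{\hat u_{ij}\mid j\ne i\}\bigr),\qquad
S_i=\Bigl\{\sum_{j\ne i}a_j\hat u_{ij}\Bigm|0\le a_j<1\Bigr\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:inclusions}
S_i\subseteq n\Delta_i,\qquad\text{and}\qquad
s\Delta_i\subseteq P-u_i\quad\text{for }0\le s\le L(P).
\end{equation}

The next lemma and its argument are classical, see
\cite{EW91,LTZ93,BGT97,ON02}. It involves no assumption on edge lengths.

\begin{lemma}\label{lem:dilation}
Let $\Delta\subseteq M_\RR$ be a lattice $n$-simplex. Every $u\in n\Delta\cap M$
is the sum of a lattice point of $\Delta$ and a lattice point of $(n-1)\Delta$.
\end{lemma}

\begin{proof}
Among the finitely many lattice $n$-simplices $T$ with
$u/n\in T\subseteq\Delta$, take one of least volume, say
$T=\Conv(p_0,\dots,p_n)$. Write $u=\sum_jc_jp_j$ with $c_j\ge0$ and
$\sum_jc_j=n$. If every $c_j<1$, then the numbers $1-c_j$ are positive and sum
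to $1$, so
\[
q=\sum_{j=0}^n(1-c_j)p_j=p_0+\dots+p_n-u
\]
is an interior lattice point of $T$. Joining $q$ to the facets cuts $T$ into
smaller lattice $n$-simplices, one of which contains $u/n$. This contradicts the
choice of $T$. Hence some $c_j\ge1$, and then
$u-p_j\in(n-1)T\subseteq(n-1)\Delta$.
\end{proof}

The following invariant of \cite{GZ22} is needed only for
Theorem~\ref{thm:gamma}.

\begin{definition}
Let $C_i=\RR_{\ge0}\Delta_i$. The \emph{height} of a point
$u=\sum_{j\ne i}a_j\hat u_{ij}$ of $C_i$ is $\hgt(u)=\sum_{j\ne i}a_j$. For
$u\in C_i\cap M$, let $\ord(u)$ be the largest $m\ge0$ such that $u$ is a sum of
$m$ nonzero lattice points of $C_i$. Put
\[
\Gamma_P=\max_{0\le i\le n}\ \max_{u\in S_i\cap M}\bigl(\hgt(u)-\ord(u)\bigr).
\]
\end{definition}

The terms of a longest sum are irreducible in $C_i\cap M$, so this agrees with
the definition by Hilbert bases used in \cite{SWZ26}.

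\section{A Descent Lemma}

In this section we reduce integral closedness to a statement about the
parallelepipeds $S_i$. Again there is no assumption on edge lengths.

\begin{lemma}\label{lem:descent}
Suppose that, for each $i$, every lattice point of $S_i$ is a sum of two lattice
points of $P-u_i$. Then $P$ is integrally closed.
\end{lemma}

\begin{proof}
Fix $r\ge1$, and call a lattice point of $(r+1)P$ \emph{bad} if it does not lie
in $(P\cap M)+(rP\cap M)$. Suppose there are bad points, and choose one,
$u=\sum_jx_ju_j$, whose largest coordinate is as large as possible. After
renumbering the vertices and translating $P$ by a lattice vector, we may assume
that this coordinate is $x_0$ and that $u_0=0$.

Now $P\subseteq rP$, so by hypothesis no point of $S_0$ is bad. Since
$u=\sum_{j\ge1}l_{0j}x_j\hat u_{0j}$, there is therefore an index $j\ge1$ with
$x_j\ge\delta:=1/l_{0j}$. Subtracting $\hat u_{0j}=\delta(u_j-u_0)$ from $u$
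moves the amount $\delta$ from the $j$-th coordinate to the $0$-th. So
$u-\hat u_{0j}$ is a lattice point of $(r+1)P$ with a coordinate larger than
$x_0$, and it is not bad:
\[
u-\hat u_{0j}=v+w,\qquad v\in P\cap M,\quad w\in rP\cap M.
\]
The $0$-th coordinates of $v$ in $P$ and of $w$ in $rP$ add up to
\begin{equation}\label{eq:room}
x_0+\delta\ \ge\ x_j+\delta\ \ge\ 2\delta,
\end{equation}
so one of them is at least $\delta$. Add $\hat u_{0j}$ to that summand. Its
coordinates remain nonnegative, so it stays in its polytope, and the two
summands now add up to $u$. Thus $u$ is not bad, a contradiction.
\end{proof}

\begin{remark}
The use of the largest coordinate to make room in one of two summands, as in
\eqref{eq:room}, is due to Song, Wen and Zhu. It underlies their partition lemma
and the reduction step in their treatment of $2P$
\cite[Lemma 3.1 and Proposition 4.4]{SWZ26}.
\end{remark}

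\section{Proof of the Main Theorems}\label{sec:proofs}

For both theorems we check the hypothesis of Lemma~\ref{lem:descent}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A lattice point of $S_i$ lies in $n\Delta_i$. By Lemma~\ref{lem:dilation}, it is
the sum of a lattice point of $\Delta_i$ and a lattice point of $(n-1)\Delta_i$.
As $L(P)\ge\max\{1,n-1\}$, both summands lie in $P-u_i$ by
\eqref{eq:inclusions}. Hence Lemma~\ref{lem:descent} applies.
\end{proof}

We turn to the refinement.

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Put $\ell=L(P)$ and fix $i$. The points of $C_i$ of height at most $\ell$ form
the simplex $\ell\Delta_i\subseteq P-u_i$. So it is enough to write each
$u\in S_i\cap M$ as a sum of two lattice points of $C_i$ of height at most
$\ell$. The set $S_i\cap M$ is finite, and we use induction on $\hgt(u)$, the
case $u=0$ being trivial. Write $u=y_1+\dots+y_m$, where $m=\ord(u)$ and the
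$y_k$ are nonzero lattice points of $C_i$.

Suppose first that $\hgt(y_k)\le2$ for some $k$. The point $u-y_k$ lies in
$S_i\cap M$ and has smaller height than $u$, so $u-y_k=v+w$ with
$v,w\in C_i\cap M$ and $\hgt(v)\le\hgt(w)\le\ell$. Then $u=(v+y_k)+w$ is the
required sum, because
\[
\hgt(v+y_k)\le\frac{\hgt(u)+\hgt(y_k)}2\le\frac{n+2}2\le\ell.
\]

Otherwise every $y_k$ has height greater than $2$. Let $v$ be the sum of
$\lfloor m/2\rfloor$ of the terms and $w$ the sum of the others. Each of $v,w$
has height at least $2\lfloor m/2\rfloor\ge m-1$. Their heights add up to
$\hgt(u)\le m+\Gamma_P$, so each has height at most $\Gamma_P+1\le\ell$.
\end{proof}

\begin{remark}\label{rem:recover}
Theorem 1.5 of \cite{SWZ26} states that a lattice simplex with
$L(P)\ge\Gamma_P+1$ is integrally closed if $n=2$, or if $n\ge3$ and
$\Gamma_P\ge\frac23n-1$. For $n=2$ this is contained in
Theorem~\ref{thm:main}. For $n\ge3$ the hypotheses give
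$L(P)\ge\lceil2n/3\rceil$. This bound equals $n-1$ for $n=3,4,5$, where
Theorem~\ref{thm:main} applies. It is at least $\frac n2+1$ for $n\ge6$, where
Theorem~\ref{thm:gamma} applies.
\end{remark}

\section{Some Open Problems}

The descent relies on a special feature of simplices: a step in an edge
direction approaches only one facet, so only one inequality has to be checked in
\eqref{eq:room}. In a general polytope such a step may approach several facets,
and the two summands may be blocked by different ones. Our argument therefore
does not decide Conjecture~\ref{conj} for other polytopes.

Song, Wen and Zhu also ask whether $L(P)\ge\Gamma_P+1$ always implies integral
closedness \cite[Problem 5.1]{SWZ26}. For simplices, Theorem~\ref{thm:gamma}
reduces their question to the following one.

\begin{problem}
Is every lattice $n$-simplex $P$ with $\Gamma_P+1\le L(P)<\frac n2+1$ integrally
closed?
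\end{problem}

\end{document}
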